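\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{con}{Conjecture}[section]
\numberwithin{equation}{section}
\newcommand{\ld}{\lambda}
\newcommand{\n}{\nabla}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}
\title[Gaps between consecutive eigenvalues]{Gaps between consecutive eigenvalues of the Laplacian: Ricci lower bounds and the optimal order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Zheng and Yang proved that the Dirichlet eigenvalues of a bounded domain in $\R^n$ satisfy $\ld_{k+1}-\ld_k\le C_n\ld_1k^{1/n}$, and conjectured that the order $k^{1/n}$ persists on Riemannian manifolds. We prove that
$\sqrt{\ld_{k+1}}-\sqrt{\ld_k}\le C_n(\ld_1+K+D^{-2})^{1/2}$
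for every bounded domain in a complete manifold with $\Ric\ge-K$ and diameter $D\le\infty$. This gives the conjecture with an intrinsic constant. We also show that the order is optimal in Euclidean space itself: for all $n\ge2$ and $k\ge1$ there is a smooth domain in $\R^n$ with $\ld_{k+1}-\ld_k\ge \frac cn\ld_1k^{1/n}$, where $c>0$ is absolute.
\end{abstract}
\maketitle

\section{Introduction}

Throughout, $M$ is a complete connected Riemannian manifold of dimension $n\ge2$ and $\Omega\subset M$ is a bounded domain. We study the problem
\begin{equation}\label{D}
\Delta u=-\ld u\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
whose eigenvalues, listed with multiplicity, are $\ld_1<\ld_2\le\ld_3\le\cdots$. We allow $\Omega=M$ when $M$ is closed, and then $\ld_1=0$. The question is how large $\ld_{k+1}-\ld_k$ can be.

For $\Omega\subset\R^n$, Payne, P\'olya and Weinberger \cite{PPW} ($n=2$) and Thompson \cite{Th} showed that
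\begin{equation}\label{ppw}
\ld_{k+1}-\ld_k\le\frac4{nk}\sum_{i=1}^k\ld_i .
\end{equation}
This was sharpened by Hile and Protter \cite{HP} and by Yang \cite{Ya}. From Yang's inequality, Cheng and Yang \cite{CY} derived
\begin{equation}\label{cy}
\ld_{k+1}\le C_0(n)\,\ld_1k^{2/n},\qquad C_0(n)\le1+4/n .
\end{equation}
Together, \eqref{ppw} and \eqref{cy} bound the gap by a multiple of $k^{2/n}$. The sharp planar bound for $\ld_{k+1}/\ld_k$, recently obtained by Huang, Song, Zhou and Zou \cite{HSZZ}, gives the same order. Chen, Zheng and Yang \cite{CZY} halved the exponent:
\begin{equation}\label{czy}
\ld_{k+1}-\ld_k\le4\sqrt{C_0(n)/n}\;\ld_1k^{1/n}.
\end{equation}
Guided by the spectrum of the round sphere, they proposed the following.

\begin{con}[\cite{CZY}]\label{con}
Every bounded domain $\Omega$ in a complete Riemannian $n$-manifold satisfies $\ld_{k+1}-\ld_k\le C_{n,\Omega}k^{1/n}$ for all $k$.
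\end{con}

They verified it in hyperbolic space and, for $n\ge3$, in Cartan--Hadamard manifolds of bounded sectional curvature. In those cases their constants involve the mean curvature of an isometric immersion into Euclidean space, through a result of Chen and Cheng \cite{ChC}.

\begin{rem}
Zeng \cite{Ze} has announced Conjecture \ref{con} in general, with a constant that depends on an isometric immersion and on auxiliary weights. The argument there asks multiples $h$ of the coordinate functions to satisfy
$\int|\n h|^2u_1^2\ge(\int|\n h|^4u_1^2)^{1/2}$, where $u_1$ is the normalized first eigenfunction. By the Cauchy--Schwarz inequality this forces $|\n h|$ to be constant, and we do not use that work. If no control of $C_{n,\Omega}$ is wanted, the conjecture also follows from a standard WKB trial function in one small coordinate ball. What is at issue is a universal constant, as in \eqref{czy}.
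\end{rem}

Two questions therefore remain. Which geometric hypothesis yields an inequality like \eqref{czy}? And is the exponent $1/n$, which was suggested by the sphere, the right one in $\R^n$? Our first result shows that a lower Ricci bound is enough. We write $|\cdot|$ for volume.

\begin{thm}\label{T1}
Suppose that $\Ric\ge-K$ on $M$, where $K\ge0$, and let $D\in(0,\infty]$ be the diameter of $M$. For a bounded domain $\Omega\subset M$ put
\[
\Lambda=\ld_1+K+D^{-2},\qquad v=\inf_{x\in\Omega}\Lambda^{n/2}\,|B(x,\Lambda^{-1/2})| .
\]
There is a constant $C_n$, depending only on $n$, such that for all $k\ge1$
\begin{align}
\sqrt{\ld_{k+1}}-\sqrt{\ld_k}&\le C_n\sqrt\Lambda,\label{main1}\\
\ld_{k+1}-\ld_k&\le C_n\Lambda\,(k/v)^{1/n}.\label{main2}
\end{align}
\end{thm}

No upper curvature bound, injectivity radius, immersion or boundary regularity is involved, and \eqref{main1} is unaffected by collapsing.

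\begin{cor}\label{C1}
Conjecture \ref{con} is true.
\end{cor}

\begin{cor}\label{C2}
The following hold for all $k\ge1$.
\begin{enumerate}
\item If $M$ is a Cartan--Hadamard manifold with $\Ric\ge-K$, then
$\ld_{k+1}-\ld_k\le C_n(\ld_1+K)k^{1/n}$.
\item If $M$ is noncompact and $\Ric\ge0$, then $\sqrt{\ld_{k+1}}-\sqrt{\ld_k}\le C_n\sqrt{\ld_1}$. If moreover $\theta=\lim_{r\to\infty}r^{-n}|B(x,r)|>0$, then
$\ld_{k+1}-\ld_k\le C_n\ld_1(k/\theta)^{1/n}$.
\item If $\Omega=M$ is closed and $\Ric\ge0$, then
\[
\sqrt{\ld_{k+1}}-\sqrt{\ld_k}\le \frac{C_n}D,\qquad
\ld_{k+1}-\ld_k\le \frac{C_n}D\Big(\frac k{|M|}\Big)^{1/n}.
\]
\end{enumerate}
\end{cor}

\begin{rem}
None of the three terms of $\Lambda$ can be omitted from \eqref{main1}. This is shown by Euclidean balls, by round spheres, and by long chains of small spheres joined by thin necks, respectively. The power of $v$ in \eqref{main2} is attained by the flat torus $S^1(1)\times S^1(1/k)^{n-1}$. There $v\asymp k^{1-n}$, and gaps of size $\asymp k$ occur at indices $\asymp k$.
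\end{rem}

For the second question there was reason to expect a smaller order. If $\Omega\subset\R^n$ is smooth and its periodic billiard trajectories have measure zero, Ivrii's two-term Weyl law \cite{Iv} gives $\ld_{k+1}-\ld_k=o(k^{1/n})$. Nevertheless, the order in \eqref{czy} is attained at every index.

\begin{thm}\label{T2}
There are absolute constants $c,C>0$ with the following property. For every $n\ge2$ and $k\ge1$ there is a connected domain $\Omega\subset B(0,50)\subset\R^n$ with smooth boundary such that
\[
\ld_1\le Cn^2,\qquad \ld_{k+1}-\ld_k\ge c\,n\,k^{1/n}.
\]
Combining this with \eqref{czy}, we obtain, for an absolute constant $c'>0$,
\begin{equation}\label{two}
\frac{c'}n\,k^{1/n}\le\sup_{\Omega\subset\R^n}\frac{\ld_{k+1}-\ld_k}{\ld_1}\le\frac7{\sqrt n}\,k^{1/n}.
\end{equation}
\end{thm}

By the Faber--Krahn inequality, the volumes and diameters of these domains lie between positive constants depending only on $n$. So the order cannot be lowered by letting the constant depend continuously on $\ld_1$, the volume and the diameter.

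\begin{rem}
Three points are not settled here. First, the domain in Theorem \ref{T2} depends on $k$; we do not prove that a single bounded Euclidean domain can have $\limsup k^{-1/n}(\ld_{k+1}-\ld_k)>0$. Second, the two sides of \eqref{two} differ by a factor of order $\sqrt n$. For $k\le2^n$ the left side is the true order in $n$ as well, by \eqref{ppw} and \eqref{cy}. Third, $C_n$ is not optimized, and Theorem \ref{T1} does not improve the numerical constant in \eqref{czy}.
\end{rem}

We now describe the methods and their sources. The proof of \eqref{czy} uses trial functions $u_1e^{i\mu f}$ with $|\n f|=1$. Under a Ricci bound alone, the Laplacian of a distance function is controlled in $L^1$ but not in $L^2$; see Charalambous and Lu \cite{CL} for this obstacle in the study of the essential spectrum. We keep the factor $u_1$ from \cite{CZY}, but replace $e^{i\mu f}$ by $w^{(1+i)/2}\tilde w^{(1-i)/2}$, where $w$ and $\tilde w$ are positive solutions of $\Delta w=\mu^2w$. The product $w\tilde w$ is a stationary analogue of the density of an entropic interpolation. Our weighted Hessian estimate is modelled on those of L\'eonard \cite{Le} and of Gigli and Tamanini \cite{GT} in that setting.

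The domains of Theorem \ref{T2} imitate Mi\~nano's lens \cite{Mi,THSB}, an optical medium with a homogeneous core in which all rays are closed. Tyc \cite{Ty} found by formal WKB analysis that the frequencies of such media form clusters. We obtain a smooth version of the lens from the harmonic oscillator by a shear, a classical period-preserving deformation (see \cite{ACMP}). An exact identity then controls all eigenvalues along the shear, uniformly in the angular momentum and the dimension. Finally the potential is replaced by small holes, following Dal Maso and Mosco \cite{DM}.

\section{Proofs of the upper bounds}

In this section $c$ and $C$ are positive constants depending only on $n$. Both inequalities of Theorem \ref{T1} are scale invariant, so we assume $\Lambda=10^{-2}$. In particular,
\[
\Ric\ge-1,\qquad \ld_1\le1,\qquad D\ge10 .
\]
Besides the Bishop--Gromov volume comparison, we use two known results.

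\smallskip\noindent
\emph{Cut-off functions} \cite[Theorem 6.33]{CC}. For $x\in M$ and $0<r\le2$ there is $\zeta=\zeta_{x,r}\in C_c^\infty(B(x,2r))$ with
\[
0\le\zeta\le1,\qquad \zeta=1\text{ on }B(x,r),\qquad r|\n\zeta|+r^2|\Delta\zeta|\le C .
\]
\emph{Local Sobolev inequality} \cite[Theorem 3.1]{SC}. There is $p=p(n)>1$ such that
\begin{equation}\label{sob}
\|g\|_{L^{2p}}^2\le C|B(x,2)|^{\frac1p-1}\int(g^2+|\n g|^2),\qquad g\in H^1_0(B(x,2)).
\end{equation}

For $0<r\le1$ fix a maximal $r$-separated set $\{y_i\}\subset M$. The balls $B(y_i,r)$ cover $M$. By volume comparison, no point lies in more than $N=N(n)$ of the balls $B(y_i,8r)$.

\begin{lem}\label{sel}
Let $\alpha,\beta\ge0$ be integrable, with $\int\alpha>0$ and $\int\beta\le a\int\alpha$ for some $a>0$. Call $y_i$ good if
\[
\int_{B(y_i,8r)}\beta<2Na\int_{B(y_i,r)}\alpha .
\]
Then the union of the balls $B(y_i,r)$ with $y_i$ good carries at least half of $\int\alpha$.
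\end{lem}

\begin{proof}
The other balls carry at most $(2Na)^{-1}N\int\beta\le\frac12\int\alpha$.
\end{proof}

Let $u$ be a first eigenfunction of \eqref{D}, extended by zero, and put $\omega=u^2+|\n u|^2$. Since $\int\omega\le2\int u^2$, Lemma \ref{sel} with $r=1/2$ gives a point $x_0$ with
\begin{equation}\label{x0}
\int_{B(x_0,4)}\omega\le Cm_0,\qquad m_0:=\int_{B(x_0,1/2)}u^2>0 .
\end{equation}

Suppose that $w=e^\psi$ is a positive local solution of $\Delta w=\mu^2w$, and let $\LL=\Delta+2\n\psi\cdot\n$. Then
\begin{equation}\label{hj}
\Delta\psi+|\n\psi|^2=\mu^2,\qquad (\Delta-\mu^2)(w\phi)=w\LL\phi .
\end{equation}
Bochner's formula and the first identity give
\begin{equation}\label{boch}
-\LL\Delta\psi=\LL|\n\psi|^2\ge2|\n^2\psi|^2-2|\n\psi|^2 .
\end{equation}
We need the Cheng--Yau gradient estimate \cite{ChY} with the exact leading term.

\begin{lem}\label{grad}
Let $0<r\le2$ and $\mu r\ge1$. If $w=e^\psi$ solves $\Delta w=\mu^2w$ in $B(x,2r)$, then
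\[
-\Delta\psi=|\n\psi|^2-\mu^2\le C\mu/r\quad\text{in }B(x,r).
\]
\end{lem}

\begin{proof}
Put $P=-\Delta\psi$, $\zeta=\zeta_{x,r}$ and $Z=\zeta^2P$. By \eqref{boch}, $\LL P\ge\frac2nP^2-2P-2\mu^2$. At a positive maximum of $Z$ we have $\zeta\n P=-2P\n\zeta$, and so
\[
0\ge\zeta^2\LL Z=\zeta^4\LL P+Z\big(2\zeta\LL\zeta-6|\n\zeta|^2\big).
\]
Since $\zeta|\n\psi|\le\sqrt Z+\mu$ there, it follows that
\[
\tfrac2nZ^2\le2\mu^2+CZ\big(r^{-2}+r^{-1}\sqrt Z+r^{-1}\mu\big).
\]
Hence $Z\le C\mu/r$.
\end{proof}

In the next two lemmas we assume that $\partial\Omega$ is smooth or empty. Then $u\in C^\infty(\overline\Omega)$, and the extension of $u^2$ is in $C^{1,1}(M)$. Almost everywhere,
\begin{equation}\label{u2}
\Delta u^2=2|\n u|^2-2\ld_1u^2,\qquad |\n u^2|+|\Delta u^2|\le3\omega .
\end{equation}
We first find two solutions whose product is bounded above, and is bounded below on average with respect to $u^2$.

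\begin{lem}\label{pair}
There are $r=r(n)\in(0,1)$ and $\mu_0=\mu_0(n)$ such that for every $\mu\ge\mu_0$ there are a point $x_1$ and positive solutions $w,\tilde w$ of $\Delta w=\mu^2w$ in $B(x_1,4r)$ with the following properties. If $\rho=w\tilde w$ and $m=\int_{B(x_1,r)}u^2$, then $m>0$ and
\begin{equation}\label{pairs}
\rho\le2,\qquad \int_{B(x_1,4r)}\omega\le Cm,\qquad \int_{B(x_1,r)}\rho u^2\ge\frac m4 .
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: the first solution.} Since $D\ge10$, the closed ball $\overline B(x_0,4)$ is not all of $M$. Apply $(\mu^2-\Delta)^{-1}$ on $M$ to a nonzero, nonnegative test function supported outside this ball. The result $w=e^\psi$ is positive and solves $\Delta w=\mu^2w$ in $B(x_0,4)$. Put $q=\Delta\psi$. By Lemma \ref{grad} there is $A=A(n)\ge1$ such that, for large $\mu$,
\begin{equation}\label{A}
q\ge-A\mu,\qquad|\n\psi|\le2\mu\qquad\text{in }B(x_0,2).
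\end{equation}
Thus $|q|\le q+2A\mu$ there. With $\zeta=\zeta_{x_0,1}$, we get from \eqref{x0} that
\[
\int_{B(x_0,1)}u^2|q|\le2A\mu\int\zeta u^2-\int\n(\zeta u^2)\cdot\n\psi\le C\mu m_0 .
\]

Let $r\le1/20$ satisfy $e^{16Ar}\le2$. We fix $r$ at the end; the constants in this proof do not depend on it. Apply Lemma \ref{sel} with $\alpha=u^2\mathbf 1_{B(x_0,1/2)}$ and $\beta=(\omega+u^2|q|/\mu)\mathbf 1_{B(x_0,1)}$. For a good point $x_1$, the ball $B(x_1,r)$ meets $B(x_0,1/2)$, so $B(x_1,8r)\subset B(x_0,1)$. Therefore $m>0$ and
\begin{equation}\label{x1}
\int_{B(x_1,8r)}\Big(\omega+\frac{u^2|q|}\mu\Big)\le Cm .
\end{equation}

\emph{Step 2: the second solution.} Choose a smooth domain $U$ with $B(x_1,4r)\subset U\subset B(x_1,8r)$, and normalize $w(x_1)=1$. Let $\gamma=A/\mu\le1$. In $U$ we have $|\psi|\le16\mu r$, and hence $1/2\le w^\gamma\le2$. By \eqref{hj},
\[
G:=w\,(\mu^2-\Delta)w^{\gamma-1}=(2-\gamma)\,w^\gamma\big(A\mu+(1-\gamma)q\big).
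\]
So \eqref{A} gives $0\le G\le C(\mu+|q|)$.

Let $\tilde w$ solve $\Delta\tilde w=\mu^2\tilde w$ in $U$, with $\tilde w=w^{\gamma-1}$ on $\partial U$. By the maximum principle, $0<\tilde w\le w^{\gamma-1}$. Thus $\rho\le2$, and $z:=w^\gamma-\rho$ takes values in $[0,2]$.

\emph{Step 3: the lower bound.} The function $z/w=w^{\gamma-1}-\tilde w$ is nonnegative and vanishes on $\partial U$, so its outer normal derivative is nonpositive. Green's formula for $z/w$ and $w\phi$, together with \eqref{hj}, yields
\begin{equation}\label{green}
-\int_Uz\,\LL\phi\le\int_UG\phi\qquad\text{for }0\le\phi\in C^{1,1}(\overline U).
\end{equation}
Take $\phi=\tau u^2$ with $\tau=(16\mu r-\psi)/\mu^2$. We have
\[
0\le\tau\le\frac{32r}\mu,\qquad|\n\tau|\le\frac2\mu,\qquad-\LL\tau=1+\frac{|\n\psi|^2}{\mu^2}\ge1 .
\]
Also $|\LL u^2|\le C\mu\omega$ by \eqref{u2}. Hence $-\LL\phi\ge u^2-C(r+\mu^{-1})\omega$. Now \eqref{green} and \eqref{x1} give
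\[
\int_Uzu^2\le C(r+\mu^{-1})\int_U\omega+\frac{Cr}\mu\int_Uu^2(\mu+|q|)\le C_1(r+\mu^{-1})m,
\]
with $C_1=C_1(n)$. Fix $r$ so that $C_1r\le1/8$, and take $\mu_0\ge1/r$. Then
\[
\int_{B(x_1,r)}\rho u^2=\int_{B(x_1,r)}(w^\gamma-z)u^2\ge\frac m2-\frac m4 .\qedhere
\]
\end{proof}

The following is the key lemma.

\begin{lem}\label{key}
There is $\mu_1=\mu_1(n)$ such that for every $\mu\ge\mu_1$, problem \eqref{D} has an eigenvalue $\ld$ with $|\ld-\mu^2|\le C\mu$.
\end{lem}

\begin{proof}
Take $r,x_1,w,\tilde w,\rho,m$ from Lemma \ref{pair}. From now on $r$ is a dimensional constant. Write
\[
\psi=\log w,\qquad\tilde\psi=\log\tilde w,\qquad h=\tfrac12(\psi+\tilde\psi),\qquad\tilde\LL=\Delta+2\n\tilde\psi\cdot\n .
\]
By Lemma \ref{grad}, for large $\mu$,
\begin{equation}\label{both}
\Delta\psi,\ \Delta\tilde\psi\ge-C\mu,\qquad|\n\psi|,\ |\n\tilde\psi|\le2\mu\qquad\text{in }B(x_1,2r).
\end{equation}
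Let $g=\zeta_{x_1,r}\,u$. Then $g^2\in C^{1,1}(M)$ has compact support in $B(x_1,2r)$, and
\begin{equation}\label{g}
|g|+|\n g|+|\Delta g|\le C\sqrt\omega\quad\text{in }\Omega .
\end{equation}
All integrals below are over $\Omega\cap B(x_1,2r)$.

\emph{Step 1: the Hessians.} Put $X^2=\int\rho g^2|\n^2\psi|^2$. The second identity in \eqref{hj} holds for both $w$ and $\tilde w$. By the symmetry of $\Delta-\mu^2$, it shows that $\tilde\LL$ is the formal adjoint of $\LL$ with respect to the weight $\rho$. Multiplying \eqref{boch} by $\rho g^2$ and integrating, we find
\[
2X^2\le8\mu^2\int\rho g^2-\int\rho\,\Delta\psi\,\big(2|\n g|^2+2g\tilde\LL g\big).
\]
For the term with $|\n g|^2$ we use the one-sided bound $-\Delta\psi\le C\mu$. For the last term we use $|\Delta\psi|\le\sqrt n\,|\n^2\psi|$ and $|\tilde\LL g|\le C\mu\sqrt\omega$. By \eqref{pairs} and the Cauchy--Schwarz inequality,
\[
2X^2\le C\mu^2m+C\mu\sqrt m\,X .
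\]
Thus $X^2\le C\mu^2m$. The same argument applies with $w$ and $\tilde w$ interchanged, and so
\begin{equation}\label{hess}
\int\rho g^2|\n^2h|^2\le C\mu^2m .
\end{equation}

\emph{Step 2: the gradient of $h$.} Put $Y^2=\int\rho g^2|\n h|^4$. Since $\n\rho=2\rho\n h$, integration by parts gives
\begin{align*}
2Y^2&=-\int\rho\operatorname{div}\big(g^2|\n h|^2\n h\big)\\
&\le C\int\rho\,|g|\,|\n h|^2\big(|g|\,|\n^2h|+|\n h|\,|\n g|\big)\le CY\mu\sqrt m .
\end{align*}
The last step uses \eqref{hess} and $|\n h|\le2\mu$. Hence
\begin{equation}\label{four}
\int\rho g^2|\n h|^4\le C\mu^2m .
\end{equation}

\emph{Step 3: the trial function.} Let $F=\exp\big(\frac{1+i}2\psi+\frac{1-i}2\tilde\psi\big)$. Then $|F|^2=\rho$ and $|\n F|\le C\mu\sqrt\rho$. Using \eqref{hj} for $\psi$ and $\tilde\psi$, we compute
\begin{align*}
\frac{\Delta F}F&=\Delta h+\n\psi\cdot\n\tilde\psi+\frac i2\big(\Delta\psi+|\n\psi|^2-\Delta\tilde\psi-|\n\tilde\psi|^2\big)\\
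&=\Delta h+\n\psi\cdot\n\tilde\psi=2\Delta h+2|\n h|^2-\mu^2 .
\end{align*}
The function $f=gF$ is smooth on $\overline\Omega$ and vanishes on $\partial\Omega$. It satisfies
\[
(\Delta+\mu^2)f=2\big(\Delta h+|\n h|^2\big)gF+2\n g\cdot\n F+F\Delta g .
\]
By \eqref{pairs}, \eqref{g}, \eqref{hess} and \eqref{four},
\[
\|(\Delta+\mu^2)f\|_{L^2}^2\le C\mu^2m,\qquad\|f\|_{L^2}^2\ge m/4 .
\]
The spectral theorem completes the proof.
\end{proof}

To pass from \eqref{main1} to \eqref{main2} we need an intrinsic substitute for \eqref{cy}. Here $\partial\Omega$ is arbitrary. Note that $v\le C$ by volume comparison.

\begin{lem}\label{weyl}
For all $k\ge1$ we have $\ld_k\le C(k/v)^{2/n}$.
\end{lem}

\begin{proof}
Let $g=\zeta_{x_0,1}u$. By \eqref{x0}, $\int(g^2+|\n g|^2)\le C\int g^2$. By \eqref{sob} and H\"older's inequality, every set carrying half of $\int g^2$ has volume at least $c|B(x_0,2)|$. This is at least $cv$, by volume comparison and because $B(x_0,1/2)$ meets $\Omega$.

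For $0<r\le1$, apply Lemma \ref{sel} with $\alpha=g^2$ and $\beta=g^2+|\n g|^2$. Since $|B(y_i,r)|\le Cr^n$, there are at least $cvr^{-n}$ good points. By bounded overlap we can select at least $c_1vr^{-n}$ of them for which the balls $B(y_i,2r)$ are disjoint. We may take $c_1=c_1(n)$ so small that $c_1v\le1$.

The corresponding functions $\zeta_{y_i,r}\,g\in H^1_0(\Omega)$ have disjoint supports and Rayleigh quotients at most $Cr^{-2}$. Choose $r=(c_1v/k)^{1/n}$ and apply the min-max principle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
If $\Omega\ne M$, exhaust $\Omega$ by smooth domains. Each eigenvalue converges, so it suffices to prove \eqref{main1} when $\partial\Omega$ is smooth or empty.

Normalize as above, and let $d=\frac12(\sqrt{\ld_{k+1}}-\sqrt{\ld_k})$ and $\mu=\sqrt{\ld_k}+d$. If $\mu<\mu_1$, then $d<\mu_1$. Otherwise, Lemma \ref{key} gives an eigenvalue $\ld$ with $|\sqrt\ld-\mu|\le C$, and then $d\le C$. This proves \eqref{main1}.

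For arbitrary $\Omega$, \eqref{main1} and Lemma \ref{weyl} now give
\[
\ld_{k+1}-\ld_k\le C\big(\sqrt{\ld_k}+1\big)\le C(k/v)^{1/n},
\]
which is \eqref{main2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
If $M$ is closed, its Ricci curvature is bounded below and \eqref{main2} applies. Otherwise, $\overline\Omega$ lies in the interior of a compact smooth domain. The double of that domain is a closed manifold, and it carries a smooth metric that agrees with the given one near $\overline\Omega$. Apply \eqref{main2} there.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
In case (1), $D=\infty$, and G\"unther's comparison theorem shows that $v$ is at least the volume of the Euclidean unit ball. In case (2), $\Lambda=\ld_1$, and $v\ge\theta$ by the Bishop--Gromov theorem. In case (3), $\Lambda=D^{-2}$ and $v=|M|D^{-n}$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

In this section all constants are absolute; in particular they do not depend on $n$. We write $t=\log|x|$ for $x\in\R^n$, and $B_R=B(0,R)$.

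The oscillator $-\Delta+\mu^2|x|^2$ has gaps of length $2\mu$, but its first eigenvalue $n\mu$ is too large for our purpose. We will deform $|x|^2$ into a nonnegative potential that vanishes near the origin, while keeping a gap of order $\mu$ at the energy $\mu^2$.

Put $q_0(t)=e^{2t}-e^{4t}$, so that $|x|^2=1-e^{-2t}q_0(t)$ and $q_0\le1/4$. For $z\le1/4$ let
\[
\tau(z)=-\frac12\log\frac{1+\sqrt{1-4z}}2 .
\]
This function is increasing, with $\tau(0)=0$ and $\tau(1/4)>1/8$. Moreover,
\begin{equation}\label{tau}
e^{-2\tau(q_0(t))}=\max\{e^{2t},\,1-e^{2t}\}.
\end{equation}
Fix $\beta\in C_c^\infty((-\frac18,\frac18))$ that equals the identity near $0$ and satisfies $-\frac12\le\beta'\le1$. Let $\sigma=\beta\circ\tau$, extended by zero for $z>1/4$. Then $\sigma\in C_c^\infty((-1,\frac14))$.

\begin{lem}\label{shear}
For $0\le s\le1$, the map $\Theta_s(t)=t-s\sigma(q_0(t))$ is a diffeomorphism of $\R$. Define
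\[
q_s=q_0\circ\Theta_s^{-1},\qquad V_s(x)=1-e^{-2t}q_s(t).
\]
Then:
\begin{enumerate}
\item $\partial_sq_s=\sigma(q_s)\,\partial_tq_s$;
\item $q_s=q_0$ for $t\ge1/8$, and $|\partial_t^jq_s|\le Ce^{2t}$ for $t\le1$ and $0\le j\le3$;
\item $V_1\ge0$ in $\R^n$, and $V_1=0$ in $B_{r_0}$ for an absolute constant $r_0\in(0,1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Where $e^{2t}\ge1/2$, \eqref{tau} gives $\tau(q_0(t))=-t$. So $\Theta_s'=1+s\beta'(-t)\ge1/2$ there. Where $e^{2t}\le1/2$, we have
\[
(\tau\circ q_0)'=\frac{e^{2t}}{1-e^{2t}}=e^{2\tau\circ q_0}-1 .
\]
This lies in $(0,1/2)$ whenever $\tau\circ q_0\le1/8$, so again $\Theta_s'\ge1/2$.

Furthermore, $\Theta_s(t)-t$ is bounded together with each of its derivatives, and it vanishes for $t\ge1/8$. Thus $\Theta_s$ is a diffeomorphism and (2) holds. Differentiating $q_s(\Theta_s(t))=q_0(t)$ with respect to $s$ gives (1).

For (3), let $z=q_0(t)$ and $T=\Theta_1(t)$. We must show that $z\le e^{2T}$, which is clear if $z\le0$. If $z>0$, then $\sigma(z)\le\tau(z)$ because $\beta'\le1$. Hence \eqref{tau} gives
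\[
e^{2T}\ge e^{2t}e^{-2\tau(z)}\ge e^{2t}(1-e^{2t})=z .
\]
Both inequalities are equalities when $t$ is sufficiently negative.
\end{proof}

The operator $H_s=-\Delta+\mu^2V_s$ on $L^2(\R^n)$ is a bounded perturbation of the oscillator $H_0$, and it is $C^1$ in $s$. On the sector of a fixed spherical harmonic its eigenvalues are simple, so they are $C^1$ functions of $s$. Although the perturbation has size $\mu^2$, the eigenvalues near $\mu^2$ move slowly.

\begin{lem}\label{slow}
There is an absolute constant $C_*$ such that, for every $\mu>0$, each of these eigenvalues $E(s)$ satisfies
\[
|E'(s)|\le C_*\big(1+|E(s)-\mu^2|\big).
\]
\end{lem}

\begin{proof}
Fix $s$, and write $q=q_s$ and $\varepsilon=E(s)-\mu^2$. Primes on functions of $t$ denote $t$-derivatives. Write the normalized eigenfunction as $|x|^{1-n/2}y(t)Y(x/|x|)$, where $y$ is real and $Y$ is a normalized spherical harmonic of degree $\ell$. With $\nu=\ell+n/2-1$ and $b=\nu^2/\mu^2\ge0$, we have
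\[
y''+Qy=0,\qquad Q=\mu^2(q-b)+\varepsilon e^{2t},\qquad\int_\R e^{2t}y^2\,dt=1 .
\]
The Hellmann--Feynman formula and Lemma \ref{shear}(1) give
\begin{equation}\label{hf}
E'(s)=-\mu^2\int_\R\sigma(q)\,q'\,y^2\,dt .
\end{equation}

Define
\[
\phi(z)=\int_0^1\sigma\big(b+\theta^2(z-b)\big)\,d\theta .
\]
Integrating the $\theta$-derivative of $\theta\,\sigma(b+\theta^2(z-b))$ over $[0,1]$, we obtain
\begin{equation}\label{phi}
\phi(z)+2(z-b)\frac{d\phi}{dz}(z)=\sigma(z).
\end{equation}
Clearly $|\phi^{(j)}|\le\sup|\sigma^{(j)}|$. For $z\le-1$, \eqref{phi} gives $\phi(z)=\phi(-1)\big(\frac{b+1}{b-z}\big)^{1/2}$, and so $|\phi^{(j)}(z)|\le C|z|^{-j}$ for $j\le3$. These bounds are uniform in $b\ge0$.

Let $\Phi=\phi\circ q$. For $t\le1$ we use Lemma \ref{shear}(2). For $t\ge1$ we use $q=q_0\le-1$ and $|q^{(j)}|\le C|q|$. We get
\begin{equation}\label{Phi}
|\Phi|\le C,\qquad|\Phi'|+|\Phi''|+|\Phi'''|\le C\min\{1,e^{2t}\}.
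\end{equation}

The equation for $y$ implies the classical identity
\[
\Big(\Phi\,(y'^2+Qy^2)-\Phi'yy'+\tfrac12\Phi''y^2\Big)'=\Big(\Phi Q'+2\Phi'Q+\tfrac12\Phi'''\Big)y^2 .
\]
The bracket on the left tends to $0$ as $t\to+\infty$, by the Gaussian decay of the eigenfunction. It also tends to $0$ as $t\to-\infty$. Indeed, the eigenfunction is $C^1$ at the origin, so $y$ is bounded and $y'\to0$. Moreover $y\to0$ unless $\nu=0$, in which case $Q\to0$.

By \eqref{phi},
\[
\Phi Q'+2\Phi'Q=\mu^2\sigma(q)q'+2\varepsilon e^{2t}(\Phi+\Phi').
\]
Integrating the identity and using \eqref{hf}, we arrive at
\[
E'(s)=\int_\R\Big(\tfrac12\Phi'''+2\varepsilon e^{2t}(\Phi+\Phi')\Big)y^2\,dt .
\]
The lemma follows from \eqref{Phi} and the normalization of $y$.
\end{proof}

\begin{cor}\label{lens}
There are absolute constants $\delta\in(0,\frac1{12}]$ and $\mu_*$ with the following property. Let $\mu=n+1+2j\ge\mu_*$, where $j\ge0$ is an integer. Then the Dirichlet operator $-\Delta+\mu^2V_1$ on $B_4$ has
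\begin{enumerate}
\item no eigenvalue in $(\mu^2-\delta\mu,\ \mu^2+\delta\mu)$;
\item at most $\binom{n+j}n$ eigenvalues below $\mu^2$;
\item first eigenvalue at most $Cn^2$.
\end{enumerate}
\end{cor}

\begin{proof}
The eigenvalues of $H_0$ are $\mu(n+2m)$, $m\ge0$, with multiplicities $\binom{n+m-1}{n-1}$. They are at distance at least $\mu$ from $\mu^2$, and exactly $\binom{n+j}n$ of them lie below $\mu^2$. By Lemma \ref{slow} and Gronwall's inequality,
\begin{equation}\label{gron}
1+|E(s)-\mu^2|\ge e^{-C_*}\mu\qquad(0\le s\le1).
\end{equation}
For large $\mu$, therefore, no eigenvalue crosses $\mu^2$. So $H_1$ also has $\binom{n+j}n$ eigenvalues below $\mu^2$, and (2) follows by domain monotonicity.

Let $f$ be a normalized Dirichlet eigenfunction on $B_4$ with eigenvalue $E\le2\mu^2$, and let $\eta=\min\{(|x|-2)_+,1\}$. Since $V_1=|x|^2$ for $|x|\ge2$,
\[
\int|\n(\eta f)|^2+\int(\mu^2|x|^2-E)\eta^2f^2=\int|\n\eta|^2f^2\le1 .
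\]
Hence $\int_{B_4\setminus B_3}(|\n f|^2+2\mu^2f^2)\le1$. Take a radial $\chi\in C_c^\infty(B_4)$ with $\chi=1$ on $B_3$, $|\n\chi|\le C$ and $|\Delta\chi|\le Cn\le C\mu$. Then
\[
\|(H_1-E)(\chi f)\|_{L^2}\le C,\qquad\|\chi f\|_{L^2}\ge1/2 .
\]
So $E$ is within $C$ of the spectrum of $H_1$. By \eqref{gron}, this proves (1) once $\mu_*$ is large and $\delta$ is small.

Finally, the trial function $1-|x|^2$ gives
\begin{equation}\label{ball}
\ld_1(B_1)\le n(n+4)/2\le3n^2/2 .
\end{equation}
Since $V_1=0$ on $B_{r_0}$, (3) follows by scaling.
\end{proof}

It remains to remove the potential. The next lemma is a standard consequence of the theory of relaxed Dirichlet problems.

\begin{lem}\label{holes}
Let $n\ge2$, let $U$ be a nonempty open set with $\overline U\subset B_{50}$, and let $W\ge0$ be bounded and measurable on $U$. There are smooth connected domains $\Omega_i\subset B_{50}$ such that, for every $k$, $\ld_k(\Omega_i)$ converges to the $k$-th Dirichlet eigenvalue of $-\Delta+W$ on $U$.
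\end{lem}

\begin{proof}
The density theorem of Dal Maso and Mosco \cite{DM} (see also \cite{DMa}) provides open sets $U_i\subset U$ with the following property. For every $f\in L^2(U)$, the solutions $u_i\in H^1_0(U_i)$ of $-\Delta u_i=f$, extended by zero, converge in $L^2(U)$ to the solution $u\in H^1_0(U)$ of $-\Delta u+Wu=f$.

These solution operators are self-adjoint on $L^2(U)$ and uniformly bounded into $H^1_0(U)$. By Rellich's theorem they converge in norm, so their eigenvalues converge.

Exhausting $U_i$ from inside, we may replace it by a smooth open set $U'$ with finitely many components. Choose a finite union $S\subset B_{50}$ of segments such that $\overline{U'}\cup S$ is connected. The $\epsilon$-neighbourhoods of $\overline{U'}\cup S$ are connected. Their eigenvalues tend to those of $U'$ as $\epsilon\to0$, because an $H^1(\R^n)$ function that vanishes almost everywhere outside $U'$ belongs to $H^1_0(U')$. Exhaust these neighbourhoods by smooth connected domains, and take a diagonal sequence.
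\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Given $n$ and $k$, choose $j\ge0$ with
\[
\binom{n+j}n\le k<\binom{n+j+1}n,
\]
and put $\mu=n+1+2j$. Since $\binom Nn\le(eN/n)^n$, we have
\begin{equation}\label{kmu}
k^{1/n}\le e\mu/n .
\end{equation}

We adjust the index with small balls. Let $\varrho$ be the radius for which $\ld_1(B_\varrho)=\mu^2-\delta\mu$. This number is at least $\mu^2/2$, so \eqref{ball} gives $\varrho\le2n/\mu\le2$. The second eigenfunctions of a ball have angular degree one, whence
\[
\ld_2(B_1)\ge\ld_1(B_1)+n-1\ge\Big(1+\frac1{3n}\Big)\ld_1(B_1).
\]
It follows that
\[
\ld_2(B_\varrho)\ge\mu^2-\delta\mu+\frac{\mu^2}{6n}\ge\mu^2+\delta\mu .
\]

A maximal $3\varrho$-separated subset of a ball of radius $20$ has at least $(20/(3\varrho))^n$ points, and this is at least $k$ by \eqref{kmu}. Centre that ball at distance $27$ from the origin. We see that $B_{50}\setminus\overline{B_4}$ contains $k$ disjoint closed balls of radius $\varrho$.

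Now define $U$ and $W$ as follows.
\begin{itemize}
\item If $\mu\ge\mu_*$, let $N\le k$ be the number of eigenvalues below $\mu^2$ of the operator in Corollary \ref{lens}. Let $U$ be the union of $B_4$ and $k-N$ of the small open balls. Put $W=\mu^2V_1$ on $B_4$ and $W=0$ elsewhere.
\item If $\mu<\mu_*$, let $U$ be the union of $k$ small open balls, and put $W=0$.
\end{itemize}
In both cases $W\ge0$, and the Dirichlet eigenvalues $E_1\le E_2\le\cdots$ of $-\Delta+W$ on $U$ satisfy
\[
E_1\le Cn^2,\qquad E_k\le\mu^2-\delta\mu,\qquad E_{k+1}\ge\mu^2+\delta\mu .
\]
In the second case the first inequality holds because $E_1\le\mu_*^2$.

By Lemma \ref{holes} and \eqref{kmu}, there is a smooth connected domain $\Omega\subset B_{50}$ with
\[
\ld_1\le2Cn^2,\qquad\ld_{k+1}-\ld_k\ge\delta\mu\ge\frac\delta e\,n\,k^{1/n}.
\]
This proves the first assertion and the lower bound in \eqref{two}. The upper bound is \eqref{czy}, since $C_0(n)\le3$.
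\end{proof}

\end{document}
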